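\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Cross diffusion with any number of drifts]{Existence of solutions to reaction cross diffusion systems with any number of independent drifts}
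\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global weak solutions to reaction cross diffusion systems in which any number of species share one pressure but follow different drifts. The result holds in every dimension and for all nonnegative, bounded, integrable initial densities. It allows vacuum and reactions that depend on the pressure and on a nutrient, and it needs no self-diffusion. Existence was previously known for a common drift and for two species. The proof combines convex integration with the dissipation of the mixing entropy to show that a minimal closed family of relaxed solutions contains a true solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the $N$ species system
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho_i-\nabla\cdot(\rho_i(\nabla p-V_i))=S_i:=\sum_{l=1}^N\rho_lF_{i,l}(p,n),\qquad 1\le i\le N,\\
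p=z'(\rho),\qquad \rho=\rho_1+\dots+\rho_N,\\
\partial_tn-\alpha\Delta n=-n\sum_i\beta_i\rho_i,
\end{cases}
\end{equation}
on $Q_\infty=[0,\infty)\times\RR^d$, with $\alpha>0$ and $\beta_i\ge0$. It describes cell populations that consume a nutrient $n$, grow, change type, and move away from crowded regions. Each population also has its own drift $V_i$.

We assume that the energy and the source terms satisfy:
\begin{itemize}
\item[(z)] $z\in C^\infty(0,\infty)$, $z''>0$, $\limsup_{a\to0}az''(a)<\infty$ and $\liminf_{a\to\infty}az''(a)>0$;
\item[(F1)] each $F_{i,l}$ is bounded and continuous on $\RR\times[0,\infty)$;
\item[(F2)] $F_{i,l}\ge0$ for $i\ne l$.
\end{itemize}
Condition (z) covers $a\log a-a$ and all the porous media energies $\frac1{m-1}a^m$, $m>1$.

Let $\cO\subset(0,\infty)\times\RR^d$ be the open set of points near which every $V_i$ is Lipschitz and every difference $V_i-V_l$ vanishes either identically or nowhere. We assume:
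\begin{itemize}
\item[(V)] $V_i\in L^\infty(Q_\infty)$, and $V_1=\dots=V_N$ almost everywhere outside $\cO$.
\end{itemize}
For bounded drifts, (V) holds if they are real analytic on an open set of full measure, if they are all equal, or if $N=2$ and they are locally Lipschitz. For any bounded, locally Lipschitz $V_i$, it holds for the drifts $V_i+b_i$ for almost every choice of constant vectors $b_i$.

Set $q=\Phi(\rho):=\int_0^\rho az''(a)\,da$ and $c_i=\rho_i/\rho$, with $c_i=0$ in the vacuum. The difficulty in \eqref{eq:system} is the product $\rho_i\nabla p=c_i\nabla q$, since the natural estimates give only weak compactness of each factor. For two species with a common drift, Jacobs \cite{Jac21} obtained strong compactness of $\nabla q$ from the energy dissipation relation, extending earlier work such as \cite{GPS19}. He left the case of different drifts open.

That case has since been settled for two species. In one dimension, Skrzeczkowski \cite{Skr26} treated general data by compensated compactness; see also \cite{KM18,MP26,Par26}. The closest result to ours is due to Makida and Murakawa \cite{MM26}, who proved existence for two species on a torus of any dimension. They use the balance laws satisfied by $\rho\sin(kc_1)$ and $\rho\cos(kc_1)$, which are available because the composition is a single scalar. We know of no earlier existence theorem for general data and three or more different drifts, even when $d=1$.

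We use only one such balance law, that of the mixing entropy $\rho\sum c_i\log c_i$. Weak limits of approximate solutions solve a relaxed system whose fluxes contain errors. Convex integration removes errors of this kind by adding oscillations, but it usually starts from a continuous relaxed solution and changes it only locally. Here the relaxed solutions may have shocks, and through the reactions any change affects the whole future.

We therefore work with closed \emph{families} of relaxed solutions. We call a family steerable if each member can be restarted at any time, within the family, with prescribed and slightly reduced relative velocities. The main step shows that the limits of members with vanishing error again form a steerable family. It rests on a dichotomy.
\begin{enumerate}[(i)]
\item If the current state has large total variation, a suitable control makes the entropy fall quickly. This can only happen for a short total time.
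\item Otherwise the state is nearly constant on most small cubes. On these cubes an oscillating pattern imitates the prescribed velocities for a time $\tau$, with a small error in the flux and an error $o(\tau)$ in the entropy.
\end{enumerate}
A Baire category argument in a minimal steerable family then gives a solution.

Several ingredients come from earlier work. The variable $q$ and the use of the energy identity are from \cite{Jac21}, and a one dimensional form of the variance bound \eqref{eq:variance} appears in \cite{Skr26}. Localized plane waves and points of continuity are standard in convex integration \cite{DS09}. They were applied to the incompressible porous media equation in \cite{CFG11,Sze12}, and our relaxation is modelled on the one in \cite{Sze12}. We use relative entropy for measure-valued solutions as in \cite{BDS11}. Restarting such solutions to remove a defect is an idea from the theory of the Euler equations; see \cite{FJL25}.

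\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $N,d\ge1$, and assume (z), (F1), (F2) and (V). For all nonnegative $\rho_i^0\in L^1(\RR^d)\cap L^\infty(\RR^d)$ and $n^0\in L^2(\RR^d)$, the system \eqref{eq:system} has a global weak solution with these initial data.

More precisely, there are nonnegative functions $\rho_i\in L^\infty_{\loc}([0,\infty);L^1\cap L^\infty)$ and $n\in L^2_{\loc}([0,\infty);H^1)$, weakly continuous in time with values in $L^2$ and attaining the data, such that $\nabla q\in L^2_{\loc}([0,\infty);L^2)$ and
\[
\partial_t\rho_i+\nabla\cdot(\rho_iV_i-c_i\nabla q)=S_i,\qquad \partial_tn-\alpha\Delta n=-n\sum_i\beta_i\rho_i
\]
in distributions. The total density $\rho$ is continuous for $t>0$.
\end{theorem}

The species may initially be mixed or segregated in any way. The drifts need not be gradients, and the sources need not be monotone in $p$.

\subsection{Limitations and other directions}

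One would like a single theorem that also allows different mobilities and every convex energy, including the constraint $\rho\le1$. We do not reach this, because Lemma \ref{lem:regularity} needs equal mobilities and a smooth pressure law. We also do not treat Lipschitz drifts for which some, but not all, of the $V_i$ agree on a nowhere dense set of positive measure. Thus Theorem \ref{thm:main} does not replace the results of \cite{Jac21} on nonsmooth energies, or those of \cite{MM26} on rough and nonlocal drifts.

We do not claim that our solutions satisfy an entropy inequality or arise as vanishing viscosity limits. Weak solutions are not unique even when $N=2$ and $d=1$ \cite{CJSY26,EP26}.

\subsection{Paper outline}

Section \ref{sec:relaxed} introduces relaxed solutions and their estimates. Section \ref{sec:patterns} builds the oscillating patterns, and Section \ref{sec:controls} defines steerable families. Section \ref{sec:moves} proves the two halves of the dichotomy. Section \ref{sec:main} proves Theorem \ref{thm:main}. Two auxiliary estimates are in the appendix.

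\section{Relaxed solutions and estimates}\label{sec:relaxed}

Weak solutions can be concatenated in time. We may therefore fix $T>0$, work on $Q_T=[0,T]\times\RR^d$, and replace $\cO$ by $\cO\cap\{t<T\}$. The nutrient $n$ always denotes the solution of its linear equation for the given densities. For a family $W=(W_i)$ we write $\bar W=\sum c_iW_i$. We also set
\[
f=\sum_i\rho_iV_i,\qquad J=f-\nabla q,\qquad S=\sum_iS_i.
\]

\begin{definition}
Let $\cX$ be the set of $y=(\rho_i,j_i)_{i\le N}$ with $0\le\rho_i\in L^\infty(0,T;L^1\cap L^\infty)$ and $j_i,\nabla q\in L^2(Q_T)$, such that
\begin{equation}\label{eq:continuity}
\partial_t\rho_i+\nabla\cdot j_i=S_i,\qquad\rho_i(0)=\rho_i^0,
\end{equation}
and such that the errors $R_i=\rho_iV_i-c_i\nabla q-j_i$ satisfy
\begin{equation}\label{eq:hull}
\sum_iR_i=0,\qquad\sum_i\frac{|R_i|^2}{\rho_i}\le E:=\sum_iR_i\cdot V_i
\end{equation}
almost everywhere. In particular $R_i=0$ where $\rho_i=0$. We give $\cX$ the weak $L^2(Q_T)$ topology and set $\cE(y)=\int_{Q_T}e^{-|x|}E$.
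\end{definition}

We always use the representative of $\rho_i$ that is weakly continuous in time. Our goal is to find $y\in\cX$ with $\cE(y)=0$. From \eqref{eq:hull},
\begin{equation}\label{eq:defect}
|R_i|\le C\rho,\qquad 0\le E=\sum_i(\rho_iV_i-j_i)\cdot(V_i-\bar V)\le C\rho,
\end{equation}
and $E=0$ outside $\cO$ by (V). Where $\rho>0$, condition \eqref{eq:hull} is equivalent to
\begin{equation}\label{eq:hull2}
\sum_ij_i=J,\qquad\sum_i\Big(\frac{|j_i|^2}{\rho_i}-j_i\cdot V_i\Big)+J\cdot\nabla p\le0.
\end{equation}
The total density solves
\begin{equation}\label{eq:parabolic}
\partial_t\rho-\Delta q+\nabla\cdot f=S,\qquad|f|+|S|\le C\rho.
\end{equation}

\begin{lemma}\label{lem:estimates}
Consider solutions of \eqref{eq:parabolic} in the class above, on $\RR^d$ or on tori of side at least one, with data bounded in $L^1\cap L^\infty$. Then $\rho$ is bounded in $L^\infty(0,T;L^1\cap L^\infty)$, $\nabla q$ is bounded in $L^2$, and $\rho$ is locally equicontinuous for $t>0$.

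Suppose that $\rho^k\to\rho$ locally uniformly for $t>0$, and that $f^k,S^k$ converge weakly to $f,S$. Then $\nabla q^k\to0$ in $L^2_{\loc}(\{\rho=0\})$, and
\begin{equation}\label{eq:divcurl}
J^k\cdot\nabla p^k\to J\cdot\nabla p\quad\text{in distributions on }\{\rho>0\}.
\end{equation}
\end{lemma}

\begin{proof}
Steklov averages justify all the tests below. The mass grows at most exponentially. Testing with $\xi^{r-1}$, where $\xi=(\rho-1)_+$ and $r\ge2$, gives
\[
\frac d{dt}\int\xi^r+\frac1C\int|\nabla\xi^{r/2}|^2\le Cr^2\Big(1+\int\xi^r\Big).
\]
The Moser--Alikakos iteration \cite{Ali79} then bounds $\rho$. Testing with $q$ bounds $\nabla q$, and Lemma \ref{lem:continuity} gives the equicontinuity. Testing with $\min(q,\delta)$ gives
\[
\int_{\{q<\delta\}}|\nabla q|^2\le C\big(\delta+\Phi^{-1}(\delta)\big),
\]
which proves the claim on $\{\rho=0\}$. Finally, if $\vp$ is supported in $\{\rho>0\}$, then testing with $\vp p$ gives
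\[
\int\vp J\cdot\nabla p=-\int\big(z(\rho)\partial_t\vp+pJ\cdot\nabla\vp+\vp pS\big).
\]
This holds both along the sequence and for the limit, and the right side converges.
\end{proof}

\begin{lemma}\label{lem:compact}
The space $\cX$ is compact and metrizable. Along a convergent sequence, $\rho_i(t)$ converges weakly, uniformly in $t$, while $\rho$ and $n$ converge locally uniformly for $t>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:estimates} and \eqref{eq:defect}, $\cX$ is bounded in $L^2$ and $\partial_t\rho_i$ is bounded in $L^2(0,T;H^{-1})$. Since $0\le n\le e^{\alpha t\Delta}n^0$, the nutrients are locally equicontinuous for $t>0$. This gives the stated convergences, and \eqref{eq:continuity} passes to the limit. On $\{\rho>0\}$, so does \eqref{eq:hull2}, by convexity and \eqref{eq:divcurl}. On $\{\rho=0\}$ we have $|j_i^k|\le C\rho^k+|\nabla q^k|\to0$.
\end{proof}

Away from the vacuum, the total flux is a singular integral of $f$ plus a H\"older function. Let $\PP=\mathrm{Id}-\nabla\Delta^{-1}\nabla\cdot$ be the Leray projection.

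\begin{lemma}\label{lem:regularity}
Let $Z=[t^-,t^+]\times\bar B\subset\cO$, with $B$ a ball. Let $K$ be a compact subset of the interior of $Z$, and let $\chi\in C_c^\infty(B)$ equal one near $K$. Fix $\delta>0$ and $r<\infty$. The following hold on $K$, uniformly over $y\in\cX$ with $\rho\ge\delta$ on $Z$:
\begin{enumerate}[(i)]
\item $\rho$ is bounded in $C^{3/4}$, jointly in $(t,x)$;
\item $J=\PP(\chi f)+G$ at every time, where $G$ is bounded, $\frac34$-H\"older in $x$ and $\frac38$-H\"older in $t$;
\item $\nabla p(t)$ is bounded in $L^r$ for every $t$, and so is $j_i(t)$ for almost every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following interior estimate; see \cite{Kry07}. Suppose that $a$ is uniformly continuous and lies between positive constants, and that $w\in L^2_tH^1_x$ solves $\partial_tw-\nabla\cdot(a\nabla w)=\nabla\cdot f_1+f_2$ in a cylinder. Then, for $2\le r<\infty$, the $L^r$ norm of $\nabla w$ on a smaller cylinder is controlled by the $L^r$ norms of $w,f_1,f_2$.

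All bounds below are local in $Z$ and hold for every finite $r$. With $a=\Phi'(\rho)$, the estimate gives $\nabla\rho\in L^r$, and hence $j_i\in L^r$. By \eqref{eq:continuity} and the Lipschitz bound on $V_i$, the derivative $\partial_t(\chi f)$ is an $L^r$ field plus the divergence of one. Thus $\theta=\Delta^{-1}\nabla\cdot(\chi f)$ has $\nabla\theta,\partial_t\theta\in L^r$.

Where $\chi=1$, the function $w=q-\theta$ satisfies $\partial_t\rho=\Delta w+S$. Multiplying by $a$, we get
\[
\partial_tw-\nabla\cdot(a\nabla w)=aS-\nabla a\cdot\nabla w-\partial_t\theta\in L^r.
\]
The same estimate, applied to spatial difference quotients of $w$, gives $D^2w\in L^r$. Hence $\partial_tw\in L^r$. Sobolev embedding now gives (i), and (ii) with $G=-\nabla w$. The identity in (ii) extends to all times by weak continuity, and it implies (iii).
\end{proof}

\section{Oscillating patterns}\label{sec:patterns}

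In this section $V=(V_I)$ is a finite family of pairwise distinct constant vectors, and $\Sigma$ is the simplex of probability vectors $c=(c_I)$. For a number $\e_0(V)>0$ to be chosen, we define the admissible velocities by
\[
\cU(V)=\big\{v:\ v_I=v_0+V_I-\theta(V_I+Y_I),\ \ v_0\in\RR^d,\ 0<\theta<\e_0,\ |Y_I|<\e_0\big\}.
\]
This set is open, convex, and invariant under adding a common vector.

Given a unit vector $\omega$, we write $W^\perp$ for the component of $W$ orthogonal to $\omega$. Given also $c\in\Sigma$ and $v$, we set
\[
M_\omega b=(\omega\cdot v)b-\overline{(\omega\cdot v)b}.
\]
This operator acts on scalar families $b$ indexed by $\supp c$ with $\bar b=0$. It is symmetric for the inner product $\overline{bb'}$.

\begin{lemma}\label{lem:cone}
There is a continuous choice of $\e_0(V)>0$ such that the following hold for all $v\in\cU(V)$ and $c\in\Sigma$.
\begin{enumerate}[(a)]
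\item $\sum_Ic_I(v_I-\bar v)\cdot(v_I-V_I)\le0$.
\item Suppose that $\xi=(\xi_I)$ vanishes outside $\supp c$, that $\sum\xi_I=0$, and that $\xi\cdot(V+Y)<0$ for some $Y$ with $|Y_I|<\e_0$. Then there are a unit vector $\omega$ and an eigenvector $b$ of $M_\omega$ with
\[
\pi(\omega,b):=\Big(\sum_Ib_I\xi_I\Big)\cdot\overline{b(v-V^\perp)}<0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By a partition of unity, it suffices to prove both claims for all small $\e_0$, locally uniformly in $V$.

For (a), take $\e_0\le\frac15$ and $4\e_0\le\min_{I\ne I'}|V_I-V_{I'}|$. Put $D=V_I-V_{I'}$ and $D'=D+Y_I-Y_{I'}$, so that $|D'-D|\le|D|/2$. The sum in (a) equals $-\frac\theta2\sum_{I,I'}c_Ic_{I'}(D\cdot D'-\theta|D'|^2)\le0$.

Suppose that (b) fails along a sequence with $\e_0\to0$, where the drifts converge to a family of distinct vectors. We may assume that $v-V\to0$, that $A=\supp c$ is fixed, that $|\xi|=1$, and that $c$ and $\xi$ converge. Choose an orthonormal basis of $\RR^d$ such that, for each of its vectors $\omega$, the limits of the numbers $\omega\cdot V_I$ are distinct. Summing over an orthonormal eigenbasis of $M_\omega$, with eigenvalues $\sigma_b$, gives
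\begin{equation}\label{eq:moments}
\sum_b\sigma_b^s\,\pi(\omega,b)=\xi\cdot M_\omega^s(v-V^\perp),\qquad s=0,1,\dots
\end{equation}
Here $M_\omega$ acts on families modulo constants by $W\mapsto(\omega\cdot v)(W-\bar W)$.

Take $s=0$ and sum over the basis vectors $\omega$. The result is $\xi\cdot(dv-(d-1)V)=\xi\cdot(V+Y)+o(1)\le o(1)$. Each $\pi(\omega,b)$ is nonnegative, so each tends to zero. The eigenvalues are bounded, so in the limit \eqref{eq:moments} becomes
\[
\sum_{I\in A}(\omega\cdot\xi_I)P_s(\omega\cdot V_I)=0,
\]
where $P_s$ is a monic polynomial of degree $s+1$. Together with $\sum\xi_I=0$, this forces $\omega\cdot\xi_I=0$ for all $I$ and all basis vectors $\omega$. This contradicts $|\xi|=1$.
\end{proof}

Fix a nonempty set $A$ of indices. Let $\cW$ be the set of states $(c_I,j_I)_{I\in A}$ such that $c_I>0$, $\sum_Ac_I=1$, and $j_I=c_Iv_I$ for some $v\in\cU(V)$. As in \eqref{eq:defect}, we set
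\[
E(c,j)=\sum_{I\in A}(c_IV_I-j_I)\cdot(V_I-\bar V).
\]
This is bounded on $\cW$, and it is nonnegative by Lemma \ref{lem:cone}(a).

A \emph{pattern} at $(c^*,j^*)\in\cW$ is a smooth map $(c,j):\RR^{1+d}\to\cW$ that equals $(c^*,j^*)$ outside a compact subset of $(0,1)^{1+d}$ and satisfies
\begin{equation}\label{eq:pattern}
\partial_tc_I+\nabla\cdot j_I=0,\qquad\sum_I(j_I-j_I^*)=\PP\sum_I(c_I-c_I^*)V_I.
\end{equation}
Its mean over the unit cube is $(c^*,j^*)$, because a compactly supported divergence free field in $\RR^{1+d}$ has mean zero.

\begin{prop}\label{prop:pattern}
At every state in $\cW$ there are patterns for which $\int_{(0,1)^{1+d}}E$ is arbitrarily small.
\end{prop}

\begin{proof}
If $A$ is a singleton then $E=0$, so assume it is not. Let $\Gamma(c^*,j^*)$ be the infimum in question. Then $0\le\Gamma\le E$. The function $\Gamma$ is upper semicontinuous, since the same perturbation can be added to nearby states. It is unchanged when a common vector is added to the velocities. To see this, apply a Galilean transformation to a pattern, and fill most of the unit cube with small copies of the sheared cube.

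\textit{Step 1: Waves.} A \emph{wave} at $(c,v)$ consists of a unit vector $\omega$, numbers $\sigma,b_I$ and vectors $\nu_I$ with
\begin{equation}\label{eq:wave}
\bar b=0,\qquad\omega\cdot\nu_I=(\sigma-\omega\cdot v_I)b_I,\qquad\big(\bar\nu+\overline{b(v-V)}\big)^\perp=0.
\end{equation}
It defines the curve
\[
c_I(s)=c_I(1+sb_I),\qquad v_I(s)=v_I+\frac{s\nu_I}{1+sb_I}.
\]
In the variables $(c,j)$ this is a line, with direction $a_I=c_Ib_I$, $\mu_I=c_I(b_Iv_I+\nu_I)$. We claim that along it
\begin{equation}\label{eq:jensen}
2\Gamma(0)\le\Gamma(s)+\Gamma(-s)\quad\text{for small }s.
\end{equation}

By \eqref{eq:wave}, $\omega\cdot\mu_I=\sigma a_I$, and there are vectors $k_I$ with $k_I^\perp=\mu_I^\perp$ and $\sum k_I=\sum a_IV_I$. For any $\Theta\in C_c^\infty$, the perturbation
\[
\big(a_I\Delta\Theta,\ -a_I\nabla\partial_t\Theta+k_I\Delta\Theta-\nabla(k_I\cdot\nabla\Theta)\big)
\]
solves \eqref{eq:pattern}. Take $\Theta=\chi\delta^2H((\omega\cdot x-\sigma t)/\delta)$. Here $\chi$ is a cutoff equal to one on most of the cube, $H$ is smooth and periodic with $|H''|\le s$, and $H''$ takes each of the values $\pm s$ on almost half a period. The perturbation equals $\chi H''(a,\mu)+O(\delta)$, with no error in the interior of $\{\chi=1\}$. For small $\delta$ we obtain a pattern that equals each endpoint on an open set of measure close to $\frac12$. Inserting rescaled patterns into these sets proves \eqref{eq:jensen}.

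\textit{Step 2: A barrier.} We work with velocities indexed by $A$, modulo common vectors. The base velocity is $v^*=V-\theta_*(V+Y)$, and $V+Y\ne0$. Write a general velocity as $v=V-\theta(V+Y)+v'$ with $v'$ orthogonal to $V+Y$. Given $\e>0$, choose a tube
\[
\cT=\{\theta_1\le\theta\le\theta_2,\ |v'|\le r\},\qquad0<\theta_1<\theta_*<\theta_2<\e_0,
\]
of admissible velocities, with $\theta_1$ and $r$ so small that $E\le\e$ when $\theta=\theta_1$. Let $\Lambda(v)=\Lambda_0(\theta)+K|v'|^2$, with $\Lambda_0\ge0$ smooth and $\Lambda_0'>0$. We choose $\Lambda_0$ and $K$ so that $\Lambda(v^*)\le\e$, and so that $\Lambda\ge\sup E$ when $\theta=\theta_2$ or $|v'|=r$. Then $\Gamma-\Lambda\le\e$ on $\partial\cT$. Moreover, $\xi=\nabla\Lambda$ satisfies $\sum\xi_I=0$ and $\xi\cdot(V+Y)<0$.

We claim that for each $v\in\cT$ and each $c$ in the \emph{closed} simplex over $A$, some wave satisfies
\begin{equation}\label{eq:concave}
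\frac{d^2}{ds^2}\Big|_{s=0}\Lambda(v(s))=-2\sum_Ib_I\,\xi_I\cdot\nu_I+D^2\Lambda(\nu,\nu)<0.
\end{equation}
Suppose first that $c_I=0$ and $\xi_I\ne0$ for some $I$. Take $b_I=1$, $\nu_I=\delta\xi_I$ and $\sigma=\omega\cdot(v_I+\nu_I)$, with all other entries zero. This works for small $\delta>0$.

Otherwise, take $\omega$ and $b$ from Lemma \ref{lem:cone}(b), and put $\nu_0=-\overline{b(v-V^\perp)}$. Let $\sigma=\sigma_b+\delta$, where $\delta$ is small and $\sigma\ne\omega\cdot v_I$ for all $I$. On $\supp c$, set $\nu_I=\nu_0+\delta b_I\omega$. Off $\supp c$, set $\nu_I=\nu_0$ and $b_I=\omega\cdot\nu_0/(\sigma-\omega\cdot v_I)$. Then \eqref{eq:wave} holds. Since $\Lambda$ ignores common vectors, the quantity in \eqref{eq:concave} is $2\pi(\omega,b)+O(\delta)<0$. This proves the claim.

A wave can be continued to nearby $(c,v)$: subtract the new mean from $b$, adjust each $\omega\cdot\nu_I$, and add to the $\nu_I$ a common vector orthogonal to $\omega$. By compactness, we can therefore choose the waves so that $b$ is uniformly bounded and \eqref{eq:concave} is uniformly negative. Hence, for all small $\delta>0$, the function
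\[
\Xi=\Lambda-\delta\sum_{I\in A}\log c_I
\]
has negative second derivative along some wave, at every point with $v\in\cT$ and $c$ in the open simplex.

The upper semicontinuous function $\Gamma-\Xi$ attains its maximum over these points, because it tends to $-\infty$ at the boundary of the simplex. By \eqref{eq:jensen}, the maximum has $v\in\partial\cT$, so it is at most $\e$. Thus $\Gamma(c^*,j^*)\le2\e-\delta\sum\log c_I^*$. Now let $\delta\to0$ and then $\e\to0$.
\end{proof}

\section{Controls and steerable families}\label{sec:controls}

On each component of $\cO$, the species split into \emph{classes} $I$ with equal drifts. We write $\rho_I,c_I,j_I,S_I$ for sums over a class, and $V_I$ for its drift. By (F1) and (F2),
\[
S_I=S_I^++O(c_I),\qquad0\le S_I^+:=\rho\sum_{i\in I,\ l\notin I}c_lF_{i,l}\le C.
\]
The mixing entropy is $\eta=\rho\sum_Ic_I\log c_I$. It is a continuous, convex and $1$-homogeneous function of $(\rho_I)$.

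A \emph{control} is a bounded family $U=(U_i)$ that equals $V$ outside $\cO$, and that in $\cO$ is smooth, constant on classes, and satisfies $U(t,x)\in\cU(V(t,x))$. The last condition is open and convex, so controls exist by a partition of unity.

Given $y\in\cX$, let $\Omega(y)=\cO\cap\{\rho>0\}$. We describe oscillations of $(c,\nabla p)$ by a Young measure, that is, a measurable family of probability measures in variables $(c,g)$. We denote its averages by $\av{\cdot}$. Inside such an average, $c$ and $g$ are the integration variables, while $\rho$ and $n$ come from $y$. Define
\begin{gather*}
u=\bar V-g,\qquad v_I=u+U_I-\bar U,\qquad\Div(\rho W)=\rho\nabla\cdot W+\frac{W\cdot g}{z''(\rho)},\\
\cD^U_\vp=\sum_I\Big[\log c_I\,\big(\rho c_I(\partial_t+v_I\cdot\nabla)\vp+\vp S_I\big)-c_I\Div(\rho\vp U_I)\Big],
\end{gather*}
with $0\log0=0$. For $\vp\ge0$ compactly supported in $\Omega(y)$, the function $\cD^U_\vp$ is upper semicontinuous in all its arguments and is at most $C(1+|g|)$.

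\begin{definition}
We say that $y\in\cX$ \emph{follows $U$ from time $t_0$} if there is a Young measure on $\Omega(y)\cap\{t>t_0\}$, with finite second moments, such that
\begin{equation}\label{eq:means}
\rho\av{c_i}=\rho_i,\qquad\av g=\nabla p,\qquad\rho\av{c_Iv_I}=j_I,\qquad\rho\av{u\cdot g}\ge J\cdot\nabla p,
\end{equation}
and such that, for every nonnegative $\vp\in C_c^1(\Omega(y))$,
\begin{equation}\label{eq:entropy}
\int\vp\eta(t_0)+\int_{t_0}^T\!\!\int\av{\cD^U_\vp}\ge0.
\end{equation}
\end{definition}

The last condition in \eqref{eq:means} says that the variance of $g$ is at most its covariance with $\bar V$. Therefore
\begin{equation}\label{eq:variance}
\av{|g-\nabla p|^2}\le\av{|\bar V-\av{\bar V}|^2}\le C.
\end{equation}
Cutting off \eqref{eq:entropy} in time gives, for almost every $t>t_0$,
\begin{equation}\label{eq:entropy2}
\int\vp\av\eta(t)\le\int\vp\eta(t_0)+\int_{t_0}^t\!\int\av{\cD^U_\vp}.
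\end{equation}
By convexity and weak continuity, \eqref{eq:entropy2} holds for \emph{every} $t$ if $\av\eta$ is replaced by the actual entropy $\eta$. Lipschitz test functions are allowed by approximation.

A \emph{continuation} of $y$ from $t_0$ is an element of $\cX$ that agrees with $y$ up to time $t_0$.

\begin{lemma}\label{lem:follow}
Let $y\in\cX$, let $t_0\in[0,T)$, and let $U$ be a control. The continuations of $y$ that follow $U$ from $t_0$ form a nonempty compact set. Moreover, $\cX\ne\emptyset$.
\end{lemma}

\begin{proof}
Along a convergent sequence of such continuations, \eqref{eq:variance} bounds the second moments locally. The Young measures therefore converge narrowly along a subsequence. The equalities in \eqref{eq:means} have linear growth in $g$, so they pass to the limit. The two inequalities pass to the limit by upper semicontinuity and \eqref{eq:divcurl}. Hence the set is compact.

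For existence, consider on the torus of side $k$, for $t>t_0$, the nutrient equation together with
\[
\partial_t\rho_i+\nabla\cdot\big(\rho_i(\vartheta_k(\rho)\bar V^k-\nabla p+U_i^k-\bar U^k)\big)=\tfrac1k\nabla\cdot(q\nabla c_i)+\sum_l\rho_lF^k_{i,l}.
\]
Here $V^k,U^k,F^k$ are obtained by mollifying and cutting off. The smooth function $0\le\vartheta_k\le1$ vanishes on $[0,1/k]$ and equals one on $[2/k,\infty)$. The data are smooth and positive, and they converge to the state of $y$ at $t_0$ almost everywhere, with uniform bounds.

The sum of the equations has the form \eqref{eq:parabolic}, so Lemma \ref{lem:estimates} applies. The maximum principle keeps each $\rho_i$ positive and, thanks to $\vartheta_k$, bounds $\rho$ from below. For fixed $k$, the system in the unknowns $(\rho,c,n)$ is thus uniformly parabolic with diagonal principal part. As in Lemma \ref{lem:regularity}, $\nabla\rho$ is bounded in every $L^r$ with $r<\infty$. Also
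\[
\partial_tc_i-\frac q{k\rho}\Delta c_i=O\big((1+|\nabla\rho|)(1+|\nabla c|)\big).
\]
The $W^{2,1}_r$ and Schauder estimates \cite{LSU68} therefore extend the local classical solution to time $T$.

Let $k\to\infty$ along a subsequence. The viscous term tends to zero in distributions, because $q\nabla c_i=\nabla(qc_i)-c_i\nabla q$. Let $j_i$ be the weak limit of the remaining flux. It vanishes on $\{\rho=0\}$ by Lemma \ref{lem:estimates}. On $\{\rho>0\}$, the sequence $(c^k,\nabla p^k)$ generates a Young measure. As above it satisfies \eqref{eq:means}, and also $j_i=\rho\av{c_iv_i}$ for each species. Lemma \ref{lem:cone}(a) gives
\[
\sum_ic_iv_i\cdot(v_i-V_i)+u\cdot g\le0
\]
in $\cO$, and equality holds outside $\cO$. Averaging and using Jensen's inequality gives \eqref{eq:hull2}. So the limit, joined to $y$ at time $t_0$, lies in $\cX$. When $t_0=0$ this uses only the initial data, so $\cX\ne\emptyset$.

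Finally, multiply the equation for $\rho_I^k$ by $\vp\log c_I^k$ and sum over $I$. The common velocity produces no entropy, since $\sum_I\nabla c_I^k=0$. The viscosity contributes a nonpositive term and the term
\[
\frac1k\iint\sum_Ic_I^k\log c_I^k\ \nabla\cdot(q^k\nabla\vp),
\]
which tends to zero. By Lemma \ref{lem:continuity}, $\rho^k$ is bounded below on $\supp\vp$, uniformly in large $k$ and down to $t=t_0$. Upper semicontinuity now gives \eqref{eq:entropy}.
\end{proof}

\begin{definition}
A nonempty closed set $\cF\subset\cX$ is \emph{steerable} if, for all $y\in\cF$, all $t_0\in[0,T)$ and all controls $U$, it contains a continuation of $y$ that follows $U$ from $t_0$.
\end{definition}

By Lemma \ref{lem:follow}, $\cX$ is steerable, and so is the intersection of any chain of steerable families. By Zorn's lemma, \emph{there is a minimal steerable family}.

\section{Damping and imitation}\label{sec:moves}

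Fix a steerable family $\cF$ and a control $U$. For a cylinder $Z=[t^-,t^+]\times\bar B_r(x)\subset\cO$, put
\[
\delta(Z)=\operatorname{diam}Z+\sup_{y\in\cX}\operatorname{osc}_Z\rho.
\]
We call $Z$ \emph{occupied} for $y$ if $\rho(t^-,x)>2\delta(Z)$. This is an open condition on $y$, and it is decided at time $t^-$. It implies $\rho\ge\delta(Z)$ on $Z$, so Lemma \ref{lem:regularity} applies with constants independent of $y$.

For each such cylinder with rational parameters, choose a countable, $C^1$ dense set of nonnegative smooth functions supported in its interior. List all the resulting pairs as $(Z_m,\vp_m)$. By equicontinuity, the sets $\{\vp_m>0\}$ with $Z_m$ occupied cover $\Omega(y)$.

We call $m$ \emph{active} at $t_0$ if $Z_m$ is occupied and $t_m^-\le t_0\le t_m^+$. Its \emph{roughness} is
\[
\cR_m(t_0)=\sum_I\int\vp_m(t_0)\,d|D\rho_I(t_0)|.
\]
We set $\cR_m(t_0)=\infty$ if some $\rho_I(t_0)$ is not locally $BV$ on $\{\vp_m(t_0)>0\}$. We also set it to $\infty$ if, for some $I$, we have $\vp_mS_I^+>0$ and $\rho_I=0$ on a set of positive measure at time $t_0$.

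\begin{lemma}[Damping]\label{lem:damping}
For each $k$ there are $\gamma,C_0>0$ with the following property. Given $y\in\cF$, $t_0<T$ and $M<\infty$, there is a continuation in $\cF$ such that, for all small $\tau$ and all $m\le k$ active at $t_0$,
\[
\Big[\int\vp_m\eta\Big]_{t_0}^{t_0+\tau}\le\tau\big(C_0-\gamma\min(\cR_m(t_0),M)\big).
\]
\end{lemma}

\begin{proof}
Let $\kappa_r$ be a radial spatial mollifier supported in $B_r$. Let $e_I$ be the direction of $\nabla\kappa_r*\rho_I(t_0)$, with $e_I=0$ where this gradient vanishes. Take $\chi\in C_c^\infty(\cO)$ equal to one on $Z_1,\dots,Z_k$, and put $\sigma_I=-\gamma\chi\,\kappa_r*e_I$. For small $\gamma$, depending only on $k$ and $U$, the family $U+\sigma$ is a control. We follow it from $t_0$. For $\vp=\vp_m$,
\[
\int\av{\cD_\vp^{U+\sigma}}\le C-\sum_I\int\vp\rho_I\nabla\cdot\sigma_I+\sum_I\int\vp\av{S_I^+\log c_I},
\]
with $C$ independent of $y$, $t_0$ and $r$. As $t\downarrow t_0$, the second term tends to
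\[
-\gamma\sum_I\int e_I\cdot\nabla\kappa_r*(\vp\rho_I)(t_0)\le C-\gamma\sum_I\int\vp\,|\nabla\kappa_r*\rho_I|(t_0).
\]
The last term is nonpositive. Taking $r$ small, we obtain the claim from lower semicontinuity of the total variation, unless $\int_P\vp S_I^+(t_0)>0$ for some $P=\{\rho_I(t_0)=0\}$.

In that case, use $S_I^+\log c_I\le S_I^+\log\delta+C|\log\delta|c_I/\delta$ for $0<\delta<1$. By weak continuity, $\int_P\vp\av{c_I}\to0$ and $\int_P\vp\av{S_I^+}\to\int_P\vp S_I^+(t_0)$. Since $\delta$ is arbitrary, the last term tends to $-\infty$ as $t\downarrow t_0$.
\end{proof}

The next proposition is the main estimate of the paper. In it, $\cD^U_\vp(t_0)$ and $v_I(t_0)$ are evaluated at the actual values of $(c,\nabla p)$ at time $t_0$.

\begin{prop}[Imitation]\label{prop:imitation}
Let $y\in\cF$, and suppose that $\cR_m(t_0)<\infty$ for all $m\le k$ active at $t_0$. For every sufficiently small $\tau$ there is a continuation in $\cF$ such that, for each of these $\vp=\vp_m$,
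\begin{gather}
\Big[\int\vp\eta\Big]_{t_0}^{t_0+\tau}\le\tau\int\max\big(\cD^U_\vp(t_0),-k\big)+\frac\tau k,\label{eq:im1}\\
\Big|\int_{t_0}^{t_0+\tau}\!\!\int\vp j_I-\tau\int\vp\rho_Iv_I(t_0)\Big|\le\frac\tau k,\qquad\int_{t_0}^{t_0+\tau}\!\!\int\vp E\le\frac\tau k.\label{eq:im2}
\end{gather}
\end{prop}

\begin{proof}
Let $B$ be the union of the sets $\{\vp_m(t_0)>0\}$ over the active $m\le k$. Fix $\e>0$, and set
\[
\lambda=\tau^{1-\frac1{10d}},\qquad\ell=\tau^{1-\frac1{5d}}.
\]
Then $\tau\ll\lambda\ll\ell$ and $\ell^{1+1/d}+\ell^{3/2}=o(\tau)$.

In Steps 1--5 we fix $x_0\in B$ outside a null set, and work in any cube $Q\ni x_0$ of side $\ell$, for $t_0\le t\le t_0+\tau$. Constants and rates of convergence may depend on $x_0$ and $\e$. They do not depend on $Q$ or on the control used outside $Q$. A star denotes a value at $(t_0,x_0)$, and $A=\{I:c_I^*>0\}$.

\textit{Step 1: The state in $Q$.} Take $\chi\in C_c^\infty(B)$ from a fixed countable family, with small support and equal to one near $x_0$. Write $J=\PP(\chi f)+G$ as in Lemma \ref{lem:regularity}. We choose $x_0$ to be a Lebesgue point of all the functions at time $t_0$ that occur below.

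The functions $c_I(t_0)$ are locally $BV$. For almost every $x_0$ we therefore have $|Dc_I|(B_r(x_0))=O(r^d)$, and this is $o(r^d)$ if $I\notin A$; see \cite[Chapter 3]{AFP00}. Also $\chi f(t_0)\in BV\cap L^\infty\subset H^{1/4}$, so $W=\PP(\chi f(t_0))\in H^{1/4}$. Hence $\int|W(x)-W(x_0)|^2|x-x_0|^{-d-1/2}dx<\infty$ for almost every $x_0$. These facts and the Sobolev--Poincar\'e inequality give
\begin{equation}\label{eq:rates}
\int_{2Q}|c_I(t_0)-c_I^*|^2\le C\ell^{1+1/d}|Q|,\qquad\int_{2Q}|W-W(x_0)|\le C\ell^{1/4}|Q|.
\end{equation}
By \eqref{eq:continuity} and Lemma \ref{lem:regularity}(iii) with $r>10d^2$, we have on $Q$
\begin{equation}\label{eq:slow}
|\kappa_\lambda*(\rho_i(t)-\rho_i(t_0))|+|\kappa_\lambda*(\PP(\chi f(t))-W)|\le C\tau\lambda^{-1-d/r}=o(1).
\end{equation}
In particular, the mean of $\rho_i(t)$ over $Q$ tends to $\rho_i^*$, uniformly in $t$ and in the continuation.

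We next choose reference values for the absent classes $I\notin A$. Let $b_I=\chi_Qc_I(t_0)$, where $\chi_Q$ is a cutoff between $Q$ and $2Q$ with gradient $O(1/\ell)$. Then $|Db_I|(\RR^d)+|\{b_I>0\}|=o(|Q|)$. Since the roughness is finite, $S_I^+$ vanishes at $(t_0,x_0)$. By \eqref{eq:slow} and the equicontinuity of $\rho$ and $n$, the mean of $S_I^+(t)$ over $Q$ tends to zero uniformly. So we can choose $\delta=\delta(\tau)\to0$, with $\delta\ge\tau$, such that
\begin{equation}\label{eq:delta}
|Db_I|(\RR^d)+\sup_t\int_QS_I^+(t)=o(\delta|Q|),\qquad I\notin A.
\end{equation}
Let $a_I=K_\tau*b_I+\delta\tau$, with the kernel of Lemma \ref{lem:bv}. Then
\begin{equation}\label{eq:absent}
|\nabla a_I|\le a_I/\tau,\qquad\int|\nabla a_I|=o(|Q|),\qquad\int_Qa_I^2=o(\tau|Q|),\qquad I\notin A.
\end{equation}

Let $Q'\subset Q$ be the concentric cube at distance $\lambda\log^2\tau$ from $\partial Q$. Let $\Pi$ be the union of the grid cubes of side $\tau$ in $Q'$ on which $a_I\le2\delta\tau$ for all $I\notin A$. Lemma \ref{lem:bv} gives $|Q\setminus\Pi|=o(|Q|)$. Put $\Pi_\tau=[t_0,t_0+\tau]\times\Pi$.

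\textit{Step 2: The control.} By Proposition \ref{prop:pattern}, there is a pattern at $(c_I^*,c_I^*v_I^*)_{I\in A}$, for the drifts $V^*$, with $\rho^*\int E\le\e$. Since $\cU(V^*)$ is open and convex, a partition of unity extends its velocities to all classes, with values in $\cU(V^*)$ and equal to $v^*$ near the boundary of the unit cube.

Place a copy, rescaled by $\tau$, in each cube of $\Pi_\tau$, and extend it by its base value. Call the resulting fractions $a_I$, for $I\in A$, and the velocities $\tilde v_I$. Set $\tilde u=\sum_Aa_I\tilde v_I$.

The large scale flow changes during the time interval, and we compensate for this by feedback. Define
\[
\rho^*w_0(t,\cdot)=\kappa_\lambda*\big(\PP(\chi f(t))-\rho^*\tilde u(t)\big)+G(t,x_0).
\]
This field is smooth in $x$, divergence free, and determined by the trajectory up to time $t$. Since $\tilde u-u^*$ has mean zero on each grid cube, $\kappa_\lambda*\tilde u=u^*+O(\tau/\lambda)$. Also $\rho^*u^*=W(x_0)+G(t_0,x_0)$ and $(\ell/\lambda)^d\ell^{1/4}\to0$. Thus \eqref{eq:rates} and \eqref{eq:slow} give $w_0=o(1)$ uniformly on $Q$.

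For fixed $\tau$, the function $w_0$ is equicontinuous in time over all continuations. Divide $[t_0,t_0+\tau]$ into finitely many intervals, and let $w$ be $w_0$ frozen at the left endpoint of each. We take the intervals so short that $|w-w_0|\le\tau$ on $Q$. On each interval in turn, we use steerability to follow the control given in $Q$ by
\[
U_I'=U_I+\tilde v_I-v_I^*-\mathbf 1_{I\in A}\,(1-c_I^*/a_I)\,w.
\]
It equals $U$ outside $\Pi_\tau$. On $\Pi_\tau$ it differs from $\tilde v$ by a common vector plus $o(1)$, so it is a control for small $\tau$. From now on, the velocities inside averages are $v_I=u+U_I'-\bar U'$.

Define
\begin{gather*}
h_I=c_I\log\frac{c_I}{a_I}-c_I+a_I,\qquad h=\sum_Ih_I,\qquad\cB_I=\nabla\cdot U_I'+(\partial_t+v_I\cdot\nabla)\log a_I,\\
X_0=\sum_{I\in A}|c_I-a_I|+\sum_{I\notin A}c_I,\qquad X=X_0+|u-\tilde u-w|.
\end{gather*}
Since $\tau^2\le a_I\le2$, we have on $Q$
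\begin{equation}\label{eq:elementary}
|c_I-a_I|^2\le Ch_I,\quad c_I\le C(h_I+a_I),\quad h\le C|\log\tau|,\quad|g|+|v_I|\le C(1+X).
\end{equation}

For $I\in A$, let $\hat v_I=\tilde v_I+(c_I^*/a_I)w$. Because $\nabla\cdot w=0$, we have $\partial_ta_I+\nabla\cdot(a_I\hat v_I)=0$ and $\nabla\cdot U_I'=\nabla\cdot\hat v_I+O(1)$. Because $\sum_Aa_I\hat v_I=\tilde u+w$, we have $|v_I-\hat v_I|\le C(X+\ell)$. Consequently,
\begin{equation}\label{eq:residual}
|\cB_I|\le C+C(X+\ell)/\tau,\qquad I\in A.
\end{equation}

\textit{Step 3: The velocity is controlled by the relative entropy.} Let $\zeta_1=e^{-\operatorname{dist}(x,Q')/\lambda}$ and $\zeta=(\zeta_1-\tau^4)_+$. The support of $\zeta$ lies in $Q$, at a distance much larger than $\lambda$ from $\partial Q$. Put $H(t)=\int\zeta\rho\av h$. We claim that
\begin{equation}\label{eq:velocity}
\int_{\supp\zeta}\zeta_1\av{h+X^2}\le CH(t)+o(\tau|Q|).
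\end{equation}
By \eqref{eq:absent} and \eqref{eq:elementary}, the right side bounds $\int_Q\zeta_1\av{h+X_0^2}$. By \eqref{eq:variance}, the variance of $u$ is at most $C\av{X_0^2}$. It remains to estimate the mean $\av u=J/\rho$.

Let $T_\lambda=(\mathrm{Id}-\kappa_\lambda*)\PP$. By \eqref{eq:pattern} and the definition of $w_0$,
\[
J-\rho^*(\tilde u+w_0)=T_\lambda\Big(\chi f-\rho^*\sum_Aa_IV_I^*\Big)+G-G(t,x_0).
\]
The operator $T_\lambda$ has norm at most $2$ on $L^2$. Since $\kappa_\lambda$ is radial, the mean value property shows that $(\mathrm{Id}-\kappa_\lambda*)\Delta^{-1}$ has its kernel in $\bar B_\lambda$. So $T_\lambda$ has range of dependence $\lambda$ and annihilates constants. On $Q$, its argument is $O(\av{X_0}+\ell^{3/4})$, and $|G-G(t,x_0)|+|\rho-\rho^*|\le C\ell^{3/4}$. Apply the $L^2$ bound on cubes of side $\lambda$, across which $\zeta_1$ changes by a bounded factor, and sum. This proves \eqref{eq:velocity}.

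\textit{Step 4: The relative entropy stays small.} Let $\hat a=\sum_{I\notin A}a_I$, so that $h=\sum_Ic_I\log(c_I/a_I)+\hat a$. Sum \eqref{eq:entropy2}, with test function $\zeta$, over the feedback intervals. Subtract the equations for $\rho_I$ tested with $\zeta\log a_I$, and add the equation for $\rho$ tested with $\zeta\hat a$. In the resulting terms
\[
-c_I\big[\Div(\rho\zeta U_I')+\rho\zeta(\partial_t+v_I\cdot\nabla)\log a_I\big],
\]
split $c_I$ as $(c_I-a_I)+a_I$. Since $v_I-U_I'=u-\bar U'$ and $\sum_Ia_I=1+\hat a$, the second parts integrate to $-\int\zeta\rho\av{u-\bar U'}\cdot\nabla\hat a$. Collecting terms, we obtain for almost every $t$
\begin{multline}\label{eq:relative}
H(t)\le H(t_0)+\int_{t_0}^t\!\int\Big\langle\rho\sum_Ih_Iv_I\cdot\nabla\zeta+\zeta\sum_IS_I\log\frac{c_I}{a_I}\\
-\zeta\sum_I(c_I-a_I)\Big(\rho\cB_I+\frac{U_I'\cdot g}{z''(\rho)}\Big)+\rho\bar U'\cdot\nabla(\zeta\hat a)+\zeta\hat aS\Big\rangle.
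\end{multline}
Here $H(t_0)$ is computed from the actual state. It is $o(\tau|Q|)$ by \eqref{eq:rates} and Lemma \ref{lem:bv}. We bound the integrand term by term, using \eqref{eq:elementary}.

The first term is at most $C\lambda^{-1}\zeta_1(h|\log\tau|+X^2)\le C\tau^{-1}\zeta_1(h+X^2)$.

In the source term, the part $O(c_I)$ of $S_I$ contributes at most $C(h_I+|c_I-a_I|)\le C(h/\tau+\tau)$. The same bound holds for the part $S_I^+$ when $I\in A$. When $I\notin A$, the inequality $\log_+^2s\le Cs$ gives
\[
S_I^+\log\frac{c_I}{a_I}\le\delta\log_+^2\frac{c_I}{a_I}+\frac{CS_I^+}\delta\le C\Big(\delta+\frac{h_I}\tau+\frac{S_I^+}\delta\Big).
\]

In the third term, the part containing $g$ is at most $C(h/\tau+X^2+\tau)$. For $I\in A$, \eqref{eq:residual} gives $|c_I-a_I||\cB_I|\le C(X^2+\ell^2)/\tau$. For $I\notin A$, we have $|\nabla\cdot U_I'|\le C+C\tau^{-1}\mathbf 1_\Pi$, and $|c_I-a_I|\le C(h_I+\delta\tau)$ on $\Pi$. Moreover, by \eqref{eq:absent},
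\[
|c_I-a_I||v_I||\nabla\log a_I|\le C(h+X^2)/\tau+C|\nabla a_I|.
\]

The last two terms have spatial integral $o(|Q|)$. Indeed, $\zeta$ has variation at most $2$ along each line, so $\int a_I|\nabla\zeta|\le C|Db_I|(\RR^d)+\delta\tau|Q|/\lambda$ for $I\notin A$.

By \eqref{eq:delta}, \eqref{eq:absent} and \eqref{eq:velocity}, these bounds give $H(t)\le o(\tau|Q|)+\frac C\tau\int_{t_0}^tH$. Gr\"onwall's inequality gives $H=o(\tau|Q|)$. Since $\zeta_1=1$ on $\Pi$, we conclude that
\begin{equation}\label{eq:close}
\frac1{|\Pi_\tau|}\int_{\Pi_\tau}\Big\langle h+X^2+\sum_{I\notin A}c_I\Big\rangle=o(\tau).
\end{equation}

\textit{Step 5: Means over $\Pi_\tau$.} By \eqref{eq:close}, the pair $(\rho_I,j_I)$ is within $o(1)$ of $\rho^*(a_I,a_I\tilde v_I)\mathbf 1_{I\in A}$ in the normalized $L^1(\Pi_\tau)$ norm. Hence the mean of $E$ is at most $\e+o(1)$. The pattern has mean $(c^*,c^*v^*)$, so the means of $j_I$ and of $\nabla p=\bar V-J/\rho$ tend to $\rho_I^*v_I^*$ and $(\nabla p)^*$. By Step 1, the mean of $\rho_i$ tends to $\rho_i^*$.

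We now show that the mean of $\av{\cD_\vp^{U'}}$ is at most $\cD^U_\vp(t_0,x_0)+o(1)$. By \eqref{eq:close} and $S_I^+\log c_I\le0$, the classes outside $A$ contribute at most $o(1)$. For $I\in A$, the function $\psi_I=\log(a_I/c_I^*)$ is compactly supported in the interior of $\Pi_\tau$. Subtracting the equation for $\rho_I$ tested with $\vp\psi_I$ does not change the mean, and it turns the $I$th term into
\[
(\log c_I-\psi_I)\big(\rho c_I(\partial_t+v_I\cdot\nabla)\vp+\vp S_I\big)-c_I\big[\Div(\rho\vp U_I')+\rho\vp(\partial_t+v_I\cdot\nabla)\log a_I\big].
\]
Replace $\log c_I-\psi_I$ by $\log c_I^*$, and replace the factor $c_I$ in front of the square bracket by $a_I$. By \eqref{eq:residual} and \eqref{eq:close}, this lowers the mean by at most $o(1)$.

After summing over $A$ and averaging in $(c,g)$, the square bracket terms become $-\nabla\cdot(\rho\vp\sum_Aa_IU_I')$. This has the same integral over $\Pi$ as $-\nabla\cdot(\rho\vp\sum_Ac_I^*U_I)$, because the two fields agree near $\partial\Pi$. What remains is affine in $\rho_i$, $j_I$ and $\nabla p$, with equicontinuous coefficients. Its mean therefore tends to $\cD_\vp^U(t_0,x_0)$.

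\textit{Step 6: Covering $B$.} For almost every $x_0\in B$ there is $\tau(x_0)>0$ such that, for $\tau<\tau(x_0)$, the construction applies, $Q\subset B$, and $|Q\setminus\Pi|\le\e|Q|$. We may also require that the errors $o(1)$ in Step 5 are at most $\e$, and that the values of $\max(\cD_\vp^U(t_0),-k)$ and $\vp\rho_Iv_I(t_0)$ at $x_0$ are within $\e$ of their means over $Q$.

The outer measure of $\{x_0:\tau(x_0)>\tau\}$ tends to $|B|$ as $\tau\to0$. Take a grid of side $\ell$, and choose one such $x_0$ in each cube that contains one. Perform the construction in all these cubes at once, with common feedback intervals, and use the control $U$ elsewhere. For small $\tau$, the sets $\Pi$ cover all of $B$ except a set of measure $C\e$.

On the uncovered set the control is $U$. By Lemma \ref{lem:regularity}(iii) and \eqref{eq:variance}, this set causes an error of at most $C\tau\sqrt\e$ in \eqref{eq:im1} and \eqref{eq:im2}, with $C$ independent of $\e$. Outside $B$, the nonnegative function $\vp$ and its first derivatives vanish at time $t_0$, so they are $O(\tau)$ on the whole interval. We now apply \eqref{eq:entropy2}, add the estimates of Step 5 over the cubes, and take $\e$ small.
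\end{proof}

\section{Main results}\label{sec:main}

Given $\cF\subset\cX$, let $\cF'$ be the set of limits of sequences $y^\nu\in\cF$ with $\cE(y^\nu)\to0$.

\begin{prop}\label{prop:derived}
If $\cF$ is steerable, then $\cF'$ is a steerable subset of $\cF$.
\end{prop}

\begin{proof}
The set $\cF'$ is contained in $\cF$, and it is closed by a diagonal argument. Fix $s\in[0,T)$ and a control $U$. Let $y^\nu\to y$ in $\cF$ with $\int_0^s\!\int e^{-|x|}E^\nu\to0$. We will find a continuation of $y$ in $\cF'$ that follows $U$ from $s$. This suffices, since the case $s=0$ also shows that $\cF'\ne\emptyset$.

\textit{Step 1: Alternating the two moves.} Fix $k$. With parameters $M_0,\e,\theta>0$ and $\nu\ge k$ to be chosen, set
\[
M(t)=M_0+\frac\e{t-s+\theta}.
\]
Start from $y^\nu$ at time $s$, and let $t$ denote the current time. If some active $m\le k$ has $\cR_m(t)>M(t)$, continue by Lemma \ref{lem:damping} with $M=M(t)$. Otherwise, continue by Proposition \ref{prop:imitation}. Each move has positive length at most $1/k$, and we do not let it pass $T$ or any $t_m^->t$ with $m\le k$.

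We repeat this by transfinite recursion. At a limit stage, we take the supremum of the earlier times and a limit of the earlier trajectories along a cofinal sequence. This limit lies in $\cF$ and retains all earlier moves. The times increase strictly, so we reach $T$ after countably many moves. Call the result $y_k\in\cF$.

The functions $t\mapsto\int\vp_m\eta(t)$ are bounded and lower semicontinuous. Upper bounds for their increments can therefore be summed over the moves by transfinite induction. For occupied $Z_m$ with $m\le k$, every move increases $\int\vp_m\eta$ at a bounded rate. A damping move triggered by $m$ contributes an additional rate of at most $-\gamma M(t)$. Hence
\begin{equation}\label{eq:budget}
\int_{\text{damping moves}}M(t)\,dt\le C_k,
\end{equation}
with $C_k$ independent of $M_0,\e,\theta,\nu$. The damping moves thus take total time at most $C_k/M_0$.

Let $s_k$ be the start of the first imitation move. Let $\hat t$ be the start of the move containing $t$. Choose $M_0$ so large that the damping moves add at most $1/k$ to each of the following errors. Summing \eqref{eq:im1} and \eqref{eq:im2}, we get for occupied $Z_m$ with $m\le k$ and $\vp=\vp_m$
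\begin{gather}
\int\vp\eta(s_k)+\int_s^T\!\!\int\max\big(\cD_\vp^U(\hat t\,),-k\big)\ge-\frac{T+1}k,\label{eq:sum1}\\
\Big|\int_s^T\!\!\int\big(\vp j_I-(\vp\rho_Iv_I)(\hat t\,)\big)\Big|\le\frac{T+1}k,\qquad\int_s^T\!\!\int\vp E\le\frac{T+1}k.\label{eq:sum2}
\end{gather}

\textit{Step 2: Removing the initial oscillations.} The state $y^\nu(s)$ is only weakly close to $y(s)$, so it may have more entropy. We show that this excess has disappeared by time $s_k$. By \eqref{eq:budget}, the number $\sigma=s_k-s+\theta$ lies in $[\theta,\theta e^{C_k/\e}]$. Let $r=\sigma/\sqrt\e$, and let $\varrho=\vp_m\rho_I$ be computed from $y_k$. At time $s_k$, the total variation of $\varrho$ is at most $C_k+M_0+\e/\sigma$. Together with Lemma \ref{lem:regularity}(iii), this gives, when $r\le1$,
\begin{align*}
\norm{\varrho(s_k)-\kappa_r*\varrho(s_k)}_{L^1}&\le r(C_k+M_0)+\sqrt\e,\\
\norm{\kappa_r*(\varrho(s_k)-\varrho(s))}_{L^1}&\le C_k\sigma/r=C_k\sqrt\e.
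\end{align*}
As $\nu\to\infty$, the function $\kappa_r*\varrho(s)$ converges in $L^1$ to the same expression computed from $y$, uniformly for $\theta\le r\le1$.

Choose $\e$ small, then $\theta$ small, and then $\nu$ large. Then $\varrho(s_k)$ is as close as we like in $L^1$ to the function $\vp_m\rho_I(s)$ of $y$. Since $\eta$ is continuous and $1$-homogeneous, we can arrange that
\begin{equation}\label{eq:restart}
\int\vp_m\eta[y_k](s_k)\le\int\vp_m\eta[y](s)+\frac1k
\end{equation}
for all occupied $Z_m$ with $m\le k$.

\textit{Step 3: Passing to the limit.} Along a subsequence, $y_k\to y'\in\cF$, and $y'$ agrees with $y$ up to time $s$. A cylinder that is occupied for $y'$ is occupied for $y_k$ when $k$ is large. By \eqref{eq:sum2}, $E_k\to0$ in $L^1_{\loc}(\Omega(y')\cap\{t>s\})$. In the vacuum of $y'$ we have $E_k\le C\rho[y_k]\to0$, and outside $\cO$ we have $E_k=0$. Since $E_k$ is bounded, $\cE(y_k)\to0$. Thus $y'\in\cF'$.

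Consider the Young measure generated on $\Omega(y')\cap\{t>s\}$ by the sampled fields $(c,\nabla p)(\hat t,x)$ of $y_k$. These are locally bounded in every $L^r$ with $r<\infty$. Since $|t-\hat t\,|\le1/k$, Lemma \ref{lem:compact} gives the first two identities in \eqref{eq:means}. The third follows from \eqref{eq:sum2}. For the last condition, Lemma \ref{lem:regularity} gives, at the sampled times,
\[
\rho\,u\cdot\nabla p=J\cdot\nabla p=\nabla\cdot\big(p\,\PP(\chi f)\big)+G\cdot\nabla p.
\]
The sampled $p$ and $G$ converge locally uniformly, while the sampled $f$ and $\nabla p$ converge weakly. So the last condition in \eqref{eq:means} holds with equality.

Finally, combine \eqref{eq:sum1} with \eqref{eq:restart}, and replace the truncation level $-k$ by a fixed level $-L$. Let $k\to\infty$, using upper semicontinuity, and then let $L\to\infty$. This gives \eqref{eq:entropy} for each $\vp_m$ whose cylinder is occupied for $y'$. It extends to all test functions by density, Fatou's lemma for the nonpositive terms $S_I^+\log c_I$, and a partition of unity. Hence $y'$ follows $U$ from $s$.
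\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cF$ be a minimal steerable family. By Proposition \ref{prop:derived}, $\cF'=\cF$. The function $y\mapsto\sum_i\norm{\rho_i}_{L^2(Q_T)}^2$ is lower semicontinuous on the nonempty compact metric space $\cF$. By Baire's theorem, it has a point of continuity $y$.

Choose $y^\nu\to y$ in $\cF$ with $\cE(y^\nu)\to0$. Weak convergence and convergence of the norms give $\rho_i^\nu\to\rho_i$ strongly in $L^2(Q_T)$. Hence $\bar V^\nu\to\bar V$ boundedly and locally in measure on $\{\rho>0\}$. By \eqref{eq:defect}, $E^\nu\to E$ weakly, so $\cE(y)=0$. Now \eqref{eq:hull} gives $R_i=0$ for every $i$. Thus $y$ is a weak solution on $Q_T$.

Its state at time $T$ again satisfies the assumptions on the data. Repeating the construction on successive intervals of length $T$ gives a global solution. The continuity of $\rho$ follows from Lemma \ref{lem:continuity}.
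\end{proof}

\appendix
\section{Two auxiliary estimates}

The first lemma is a classical type of result for degenerate parabolic equations. We include the argument to cover every $\Phi$ allowed by (z).

\begin{lemma}\label{lem:continuity}
Let $\rho$ be a weak solution of $\partial_t\rho-\Delta\Phi(\rho)+\nabla\cdot f=S$, with $\nabla\Phi(\rho)\in L^2_{\loc}$, $\rho\ge0$ and $\rho,|f|,|S|\le L$. Then $\rho$ has an interior modulus of continuity that depends only on $d$, $\Phi$ and $L$.

If $\rho(t_0)\ge2\delta$ on $B_r$, with $r\le1$, then $\rho\ge\delta$ on $[t_0,t_0+\nu r^2]\times B_{r/2}$, where $\nu>0$ depends only on $d,\Phi,L,\delta$.
\end{lemma}

\begin{proof}
Fix $\e>0$, on which all constants may depend. Suppose that $\rho\le M$ on a backward parabolic cylinder $Z_r$, with $\e\le M\le L$. For $M/4<k\le M/2$, let $w=(k-\max(\rho,M/4))_+$. Test with $-\zeta^2w$, where $\zeta$ is a cutoff. Write $w\nabla\Phi(\rho)=-\nabla\int_\rho^kw\Phi'$ and integrate the term containing $\nabla\zeta$ by parts. This gives
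\[
\sup_t\int\zeta^2w^2+\iint\zeta^2|\nabla w|^2\le C\iint_{Z_r\cap\{w>0\}}\big(1+|\partial_t\zeta|+|\nabla\zeta|^2+|\Delta\zeta|\big).
\]
De Giorgi's iteration yields $\nu>0$ such that $|Z_r\cap\{\rho<M/2\}|\le\nu|Z_r|$ implies $\rho\ge M/4$ on $Z_{r/2}$. In that case the equation is uniformly parabolic on $Z_{r/2}$, and the H\"older estimate of \cite[Chapter III]{LSU68} applies.

In the opposite case, $M-\max(\rho,M/2)$ is a nonnegative supersolution of a uniformly parabolic equation with bounded data. It equals $M/2$ on a fraction at least $\nu$ of $Z_r$. For small $r$, the weak Harnack inequality \cite{Tru68} gives $\rho\le(1-\theta)M$ on $Z_{\theta r}$, with a fixed $\theta>0$.

After a bounded number of repetitions, either the first case occurs or $\rho\le\e$. This proves the first claim. The second follows from the same De Giorgi iteration with $M=4\delta$ and time independent cutoffs, since $w$ vanishes at $t_0$.
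\end{proof}

\begin{lemma}\label{lem:bv}
Let $K_\tau$ be the probability density proportional to $e^{-|x|/\tau}$. Let $b\in BV(\RR^d)$ with $0\le b\le1$, and set $a=K_\tau*b+\delta\tau$. For every cube $Q$,
\[
\int_Q\Big(b\log\frac ba-b+a\Big)\le C\tau\big(|Db|(\RR^d)+\delta|Q|\big).
\]
The grid cubes of side $\tau$ on which $a>2\delta\tau$ somewhere have total measure at most $|\{b>0\}|+C|Db|(\RR^d)/\delta$.
\end{lemma}

\begin{proof}
We have $\norm{b-K_\tau*b}_{L^1}\le C\tau|Db|(\RR^d)$. On a grid cube $P$, the function $K_\tau*b$ varies by a bounded factor, and the mean $b_P$ of $b$ satisfies $b_P\le C_1a$.

Where $b\le2C_1a$, the integrand is at most $C|b-a|$. Elsewhere $b>2b_P$, and the integrand is at most $2|b-b_P|\log_+(b/a)$. Since $\int_P\log_+^d(b/a)\le C\int_Pb/a\le C\tau^d$, the H\"older and Sobolev--Poincar\'e inequalities bound the integral of this part over $P$ by $C\tau|Db|(P)$. Summing proves the first claim.

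If $a>2\delta\tau$ somewhere in $P$, then $K_\tau*b\ge\delta\tau/C$ throughout $P$. So at each point of $P$, either $b>0$ or $|b-K_\tau*b|\ge\delta\tau/C$. Chebyshev's inequality gives the second claim.
\end{proof}

\end{document}
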